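\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\subjclass[2020]{32W20, 32U05, 53C55}
\keywords{Monge-Amp\`ere volumes, hermitian metrics, Sobolev inequality}

\begin{document}

\title[Elementary volume bounds]{Elementary volume bounds for plurisigned hermitian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angella, Guedj and Lu proved that the Monge-Amp\`ere volumes $\int_X(\omega+dd^cu)^n$ of a compact hermitian manifold are bounded above when $\omega$ is strongly pluripositive, and bounded away from zero when $n=3$ and $dd^c\omega\leq0$. We give a short proof of their theorem, with explicit constants.

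The upper bound comes from the concavity of the volume along a segment. The lower bound comes from one integration by parts and one use of the Sobolev inequality: no Monge-Amp\`ere equation is solved, and no pluripotential theory is needed. The same argument removes the Gauduchon assumption from their criterion for uniform positivity in higher dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Yau's solution of the complex Monge-Amp\`ere equation \cite{Yau78} was carried over to compact hermitian manifolds by Cherrier \cite{Che87} and Tosatti-Weinkove \cite{TW10}, and a theory of weak solutions followed (see \cite{KN15,GL22,BGL}). Outside the K\"ahler case, the total mass of a Monge-Amp\`ere measure usually depends on the potential. For a compact hermitian manifold $(X,\omega)$ of dimension $n$, its range is measured by
$$
v_-(\omega):=\inf_u\int_X(\omega+dd^cu)^n
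\quad\text{and}\quad
v_+(\omega):=\sup_u\int_X(\omega+dd^cu)^n,
$$
where $u$ runs over the smooth real functions with $\omega+dd^cu>0$.

\smallskip

Guedj-Lu \cite{GL22} showed that the properties $v_+(\omega)<+\infty$ and $v_-(\omega)>0$ depend only on the bimeromorphic class of $X$. We refer to \cite{BGL} for their role in the theory of volumes of Bott-Chern classes. The first property can fail: Xia-Zhang \cite{XZ26} recently proved that $v_+(\omega)=+\infty$ on a Hopf threefold.

\smallskip

Sufficient conditions for each property were found by Angella-Guedj-Lu. The purpose of this note is to give an elementary proof of their main result \cite[Theorem B]{AGL23}, which reads as follows.

\begin{thmA}
Let $(X,\omega)$ be a compact hermitian manifold of dimension $n$.
\begin{enumerate}
\item Suppose that $dd^c\omega\geq0$ and that, for some $\e>0$,
$$
dd^c\omega^q\geq\e\,\omega\wedge dd^c\omega^{q-1}\qquad(2\leq q\leq n-2).
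$$
Then $v_+(\omega)<+\infty$.
\item Suppose that $n=3$ and $dd^c\omega\leq0$. Then $v_-(\omega)>0$.
\end{enumerate}
Both conclusions therefore hold for a pluriclosed metric on a threefold.
\end{thmA}

The deeper assertion is (2), and the only earlier proof we know is that of \cite[Theorem 3.3]{AGL23}. It starts from a sequence of potentials whose volumes tend to zero, and solves an auxiliary Monge-Amp\`ere equation for each of them by the theorem of Tosatti-Weinkove. The solutions are bounded by the estimates of Ko{\l}odziej-Nguyen \cite{KN15} and used to truncate the potentials. This contradicts the lower bound for uniformly bounded potentials in \cite[Proposition 3.4]{GL22}, which rests on quasi-plurisubharmonic envelopes.

We use none of these results. Integrating $(\omega+dd^cu)^3$ against an explicit function of $u$ with values in $[0,1]$, we obtain directly (Theorem \ref{thm:lower})
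$$
v_-(\omega)\geq\frac{\sigma^3}{4(1+3B)^4},
$$
where $\sigma$ is a Sobolev constant of $\omega$ and $B\geq0$ satisfies $d\omega\wedge d^c\omega\leq B\omega^3$.

Assertion (1) is due to Chiose \cite{Chi24} when $n=3$. In higher dimension, \cite[Theorem 2.2]{AGL23} replaces $u$ by a small multiple, expands the volume into an alternating double sum, and plays the even terms against the odd ones. We keep the rescaling, but no cancellation is needed. An identity whose terms are all positive shows that $t\mapsto\int_X(\omega+t\,dd^cu)^n$ is concave on an interval independent of $u$, where it therefore lies below its tangent at $0$ (Theorem \ref{thm:upper}).

\smallskip

In arbitrary dimension, \cite[Theorem 3.2]{AGL23} gives $v_-(\omega)=\int_X\omega^n$ for Gauduchon metrics satisfying certain sign conditions, which we recall in Definition \ref{def:neg}. Our proof of (2) shows that these signs alone keep the volumes away from zero.

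\begin{thmB}
Let $(X,\omega)$ be a compact hermitian manifold of dimension $n\geq2$. If $\omega$ is strongly plurinegative, then $v_-(\omega)>0$. If it is also Gauduchon, then $v_-(\omega)=\int_X\omega^n$.
\end{thmB}

Several ingredients of the lower bound are borrowed. The pointwise inequality \eqref{eq:T} is taken from \cite{AGL23}. Testing the Monge-Amp\`ere operator against a function of the potential, and then applying the Sobolev inequality, is the first step of the Moser iteration in \cite{Yau78,Che87,TW10}. Bounded test functions such as $1-(1+|u|)^{-\delta}$ are standard for elliptic equations with $L^1$ data, following the work of Boccardo-Gallou\"et \cite{BG89}. Our contribution is to choose the exponent and the truncation level so that a single Sobolev inequality absorbs the torsion.

\section{Preliminaries}

Throughout, $(X,\omega)$ is a compact connected hermitian manifold of dimension $n\geq2$; on a curve the volume is constant by Stokes theorem. We use $d^c=\frac1{2i}(\partial-\overline\partial)$, so that $dd^c=i\partial\overline\partial$ and $df\wedge d^cf\geq0$ for real $f$.

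\subsection{Potentials and positive forms}

We write $\omega_u:=\omega+dd^cu$, and call $u\in\mathcal C^\infty(X,\R)$ a \emph{potential} if $\omega_u\geq0$. Inequalities between $(q,q)$-forms are meant in the weak sense, which is the least restrictive reading of the hypotheses. They are preserved under multiplication by semi-positive $(1,1)$-forms.

\begin{remark}
One may also define $v_\pm(\omega)$ using all bounded $\omega$-plurisubharmonic functions. The values are the same, by regularization \cite{Dem92} and continuity along decreasing sequences \cite{BT82}. Only smooth potentials occur below.
\end{remark}

\subsection{Three classical tools}

\subsubsection{Stokes theorem}
If $S$ is a smooth $(n-1,n-1)$-form, then
\begin{equation}\label{eq:stokes}
\int_Xdd^ch\wedge S=\int_Xh\,dd^cS
\end{equation}
for smooth $h$. By approximation in $W^{2,1}(X)$, this also holds for $h\in\mathcal C^{1,1}(X)$.

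\subsubsection{Gauduchon functions}
By \cite{Gau77}, there is a smooth function $g>0$ such that $dd^c(g\omega^{n-1})=0$. The metric $\omega$ is called \emph{Gauduchon} if one can take $g=1$. We scale $g$ so that $g\geq1$. Every potential $u$ then satisfies
\begin{equation}\label{eq:gaud}
\int_X\omega_u\wedge\omega^{n-1}\leq\int_X\omega_u\wedge g\omega^{n-1}=\int_Xg\,\omega^n.
\end{equation}
This is needed for the upper bound only.

\subsubsection{The Sobolev inequality}
Set $p=\frac{2n}{n-1}$, and let $\|\cdot\|_p$ be the norm of $L^p(X,\omega^n)$. Since $X$ is compact of real dimension $2n$, there is $\sigma>0$ such that
\begin{equation}\label{eq:sob}
\sigma\|f\|_p^2\leq\int_Xdf\wedge d^cf\wedge\omega^{n-1}+\int_Xf^2\omega^n
\end{equation}
for every real Lipschitz function $f$ (see \cite[Chapter 2]{Aub98}). Note that $p=3$ when $n=3$.

\section{Pluripositive hermitian metrics}

In this section we prove Theorem A(1).

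\subsection{An identity along segments}

\begin{lem}\label{lem:segment}
Let $u$ be a potential, $0\leq t<1$ and $m\geq0$. Then
$$
dd^c\omega_{tu}^m=\sum_{q=1}^m\binom mq(1-t)^{q-2}(t\omega_u)^{m-q}\wedge
\left[dd^c\omega^q-qt\,\omega^{q-1}\wedge dd^c\omega\right].
$$
\end{lem}

\begin{proof}
Since $d\omega_{tu}=d\omega$ and $d^c\omega_{tu}=d^c\omega$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
dd^c\omega_{tu}^m=m\,\omega_{tu}^{m-1}\wedge dd^c\omega+m(m-1)\,\omega_{tu}^{m-2}\wedge d\omega\wedge d^c\omega,
\end{equation}
where terms with a zero coefficient are omitted. Substitute $\omega_{tu}=(1-t)\omega+t\omega_u$ on the right and expand. The coefficient of $(t\omega_u)^{m-q}$ is
$$
\binom mq(1-t)^{q-2}\left[(1-t)q\,\omega^{q-1}\wedge dd^c\omega+q(q-1)\,\omega^{q-2}\wedge d\omega\wedge d^c\omega\right].
$$
This bracket equals the one in the statement, by \eqref{eq:leibniz} for $u=0$ and $m=q$.
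\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Let $\omega$ and $\e$ be as in Theorem A(1), and set $a=\frac1n\min(1,\e)^n$. Then
$$
v_+(\omega)\leq a^{-n}\int_Xg\,\omega^n.
$$
\end{theorem}

\begin{proof}
Fix a potential $u$, and let $0\leq t\leq a$. Iterating the hypothesis, we get
$$
dd^c\omega^q\geq\e^{q-1}\omega^{q-1}\wedge dd^c\omega\geq qt\,\omega^{q-1}\wedge dd^c\omega\qquad(1\leq q\leq n-2).
$$
Hence $dd^c\omega_{tu}^{n-2}\geq0$ by Lemma \ref{lem:segment}. The function $V(t)=\int_X\omega_{tu}^n$ is thus concave on $[0,a]$, because Stokes theorem gives
$$
\frac{V''(t)}{n(n-1)}=\int_X(dd^cu)^2\wedge\omega_{tu}^{n-2}
=-\int_Xdu\wedge d^cu\wedge dd^c\omega_{tu}^{n-2}\leq0.
$$
As $a\omega_u\leq\omega_{au}$, it follows that
$$
a^n\int_X\omega_u^n\leq V(a)\leq V(0)+aV'(0)=(1-na)\int_X\omega^n+na\int_X\omega_u\wedge\omega^{n-1}.
$$
The right-hand side is at most $\int_Xg\,\omega^n$, by \eqref{eq:gaud} and $na\leq1$.
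\end{proof}

\section{Plurinegative hermitian metrics}

\subsection{The lower bound in dimension 3}

The following estimate completes the proof of Theorem A.

\begin{theorem}\label{thm:lower}
Assume that $n=3$ and $dd^c\omega\leq0$. Let $\sigma$ be as in \eqref{eq:sob}, and choose $B\geq0$ with $d\omega\wedge d^c\omega\leq B\omega^3$. Then
$$
v_-(\omega)\geq\frac{\sigma^3}{4(1+3B)^4}.
$$
\end{theorem}

\begin{proof}
Fix a potential $u$ and set $T=\omega_u^2+\omega_u\wedge\omega+\omega^2$. Then $\omega_u^3=\omega^3+dd^cu\wedge T$ and $T\geq\omega^2$, while the hypothesis gives
\begin{equation}\label{eq:T}
dd^cT=3(\omega_u+\omega)\wedge dd^c\omega+6\,d\omega\wedge d^c\omega\leq6B\,\omega^3.
\end{equation}

For a level $s\in\R$, to be chosen at the end, consider the non-negative Lipschitz functions
$$
f=\big(1+\max(s-u,0)\big)^{1/3}-1,\qquad \chi=\frac f{1+f},\qquad \Phi=f^3+\frac32f^2.
$$
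On $\{u<s\}$ we have
$$
du=-3(1+f)^2df,\qquad d\chi=(1+f)^{-2}df,\qquad d\Phi=3f(1+f)\,df.
$$
On $\{u\geq s\}$ the three functions vanish, and so do their differentials almost everywhere. Hence $d\Phi=-\chi\,du$ on $X$. In particular $\Phi\in\mathcal C^{1,1}(X)$, and differentiating $d^c\Phi=-\chi\,d^cu$ gives, almost everywhere,
\begin{equation}\label{eq:chain}
\chi\,dd^cu=3\,df\wedge d^cf-dd^c\Phi.
\end{equation}

Note that $f-f^2\leq\chi\leq1$. Using \eqref{eq:chain} and \eqref{eq:stokes}, and then \eqref{eq:T}, we obtain
\begin{align*}
\int_X\omega_u^3\geq\int_X\chi\,\omega_u^3
&=\int_X\chi\,\omega^3+3\int_Xdf\wedge d^cf\wedge T-\int_X\Phi\,dd^cT\\
&\geq3\int_Xdf\wedge d^cf\wedge\omega^2+\int_X\left[f-(1+9B)f^2-6Bf^3\right]\omega^3.
\end{align*}
The arithmetic-geometric mean inequality gives $(4+9B)f^2\leq f+\frac14(4+9B)^2f^3$. The bracket is therefore at least $3f^2-Cf^3$, where
$$
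C:=4(1+3B)^2\geq6B+\tfrac14(4+9B)^2.
$$
The Sobolev inequality \eqref{eq:sob} now yields, for every $s$,
\begin{equation}\label{eq:key}
\int_X\omega_u^3\geq3\sigma\|f\|_3^2-C\|f\|_3^3.
\end{equation}

The norm $\|f\|_3$ depends continuously on $s$. It vanishes for $s\leq\min_Xu$, and tends to $+\infty$ with $s$. We can thus choose $s$ so that $\|f\|_3=2\sigma/C$, and \eqref{eq:key} becomes
\[
\int_X\omega_u^3\geq\frac{4\sigma^3}{C^2}=\frac{\sigma^3}{4(1+3B)^4}.\qedhere
\]
\end{proof}

\begin{remark}
The weight $\chi$ is taken bounded so that $\int_X\chi\,\omega_u^3$ is controlled by the total mass. The error term $\Phi$ then grows linearly in $s-u$, and the cube root turns this growth into $f^3$, which is the power that \eqref{eq:sob} controls. The level $s$ depends on $u$, but it never has to be estimated. This is why no compactness property of potentials enters the proof.
\end{remark}

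\subsection{The lower bound in higher dimension}

This subsection is not needed for Theorem A.

\begin{defi}\label{def:neg}
We call $\omega$ \emph{strongly plurinegative} if, for $0\leq\ell\leq n-3$,
$$
P_\ell:=\sum_{k=1}^{n-\ell-2}(-1)^{n-k-\ell}\binom nk\binom{n-k-2}{\ell}\,dd^c\omega^k\wedge\omega^{n-k-2-\ell}\leq0.
$$
\end{defi}

This is the condition $Plurineg(n)$ of \cite[Definition 3.1]{AGL23}, without the requirement that $\omega$ be Gauduchon. It is empty for $n=2$, and means $dd^c\omega\leq0$ for $n=3$.

\begin{proof}[Proof of Theorem B]
Fix a potential $u$. We have $\omega_u^n=\omega^n+dd^cu\wedge T$, where
$$
T=\sum_{k=0}^{n-1}\binom nk\omega^k\wedge(dd^cu)^{n-1-k}=\sum_{j=0}^{n-1}\omega_u^j\wedge\omega^{n-1-j}\geq\omega^{n-1}.
$$
The first expression gives $dd^cT=n\,dd^c\omega^{n-1}+dd^cu\wedge\Theta$, with the closed form
$$
\Theta=\sum_{k=1}^{n-2}\binom nk\,dd^c\omega^k\wedge(dd^cu)^{n-k-2}.
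$$
Expanding the powers of $dd^cu=\omega_u-\omega$, as in \cite{AGL23}, we find $\Theta=\sum_\ell P_\ell\wedge\omega_u^\ell\leq0$. If $\omega$ is Gauduchon, then
$$
\int_X\omega_u^n-\int_X\omega^n=\int_Xu\,dd^cT=-\int_Xdu\wedge d^cu\wedge\Theta\geq0,
$$
with equality for $u=0$. This is the argument of \cite[Theorem 3.2]{AGL23}, and it proves the second assertion.

\smallskip

In general, set $p=\frac{2n}{n-1}>2$ and $c=p(p-2)$. For $s\in\R$, define
\begin{gather*}
f=\big(1+\max(s-u,0)\big)^{1/p}-1,\qquad\chi=1-(1+f)^{2-p},\\
\Phi=(1+f)^p-1-pf-\frac p2f^2.
\end{gather*}
Then $0\leq\chi\leq1$. Moreover $\Phi\geq0$, since it vanishes at $f=0$ and its derivative in $f$ is $p(1+f)^{p-1}\chi$. On $\{u<s\}$ we have $du=-p(1+f)^{p-1}df$ and $d\chi=(p-2)(1+f)^{1-p}df$. As for \eqref{eq:chain}, we deduce
$$
d\Phi=-\chi\,du\qquad\text{and}\qquad\chi\,dd^cu=c\,df\wedge d^cf-dd^c\Phi.
$$
Choose $K\geq0$ with $n\,dd^c\omega^{n-1}\leq K\omega^n$. Since $\Theta$ is closed and $\Theta\leq0$,
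$$
\int_X\Phi\,dd^cT=n\int_X\Phi\,dd^c\omega^{n-1}+\int_X\chi\,du\wedge d^cu\wedge\Theta\leq K\int_X\Phi\,\omega^n.
$$
Using \eqref{eq:stokes}, we obtain
$$
\int_X\omega_u^n\geq\int_X\chi\,\omega_u^n\geq c\int_Xdf\wedge d^cf\wedge\omega^{n-1}+\int_X(\chi-K\Phi)\,\omega^n.
$$

As a function of $f>0$, the quotient $(cf^2+K\Phi-\chi)/f^p$ is continuous and tends to $K$ at infinity. It is negative near $0$, where $\chi\sim(p-2)f$ and $\Phi=O(f^2)$. It is thus bounded above by a constant $C=C(n,K)>0$, that is, $\chi-K\Phi\geq cf^2-Cf^p$. By \eqref{eq:sob},
$$
\int_X\omega_u^n\geq c\sigma\|f\|_p^2-C\|f\|_p^p.
$$
As before, we can choose $s$ so that $\|f\|_p$ equals $r:=(c\sigma/2C)^{1/(p-2)}$. This number does not depend on $u$, hence $v_-(\omega)\geq c\sigma r^2/2>0$.
\end{proof}

\end{document}
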